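\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\title{\sc Almost Sure Finite Time Extinction for the Stochastic Total Variation Flow in Bounded Domains}
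\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the total variation flow with linear multiplicative It\^o noise, $\d u=\dv(\nabla u/|\nabla u|)\,\d t+u\,\d W$, on a bounded convex domain of $\R^N$ with Dirichlet condition. Barbu and R\"ockner showed that small solutions vanish in finite time with positive probability. We prove that extinction has \emph{probability one}, for all data in $L^2\cap L^N$, when $N\le3$ and the noise is Lipschitz in space. The same holds in every dimension if the noise vanishes on the boundary and nowhere else, or does not vanish at all. On the other hand, in high dimension we construct a noise of any prescribed finite smoothness for which bounded solutions survive forever with positive probability. The positive results come from an energy method, a bound on the support that is uniform in time, and an interpolation inequality.
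\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the \emph{finite time extinction} of the solutions of
\begin{equation}\label{tv}
\begin{cases}
\d u=\dv\Big(\dfrac{\nabla u}{|\nabla u|}\Big)\d t+u\,\d W, & \text{in }(0,\infty)\times\Omega,\\
u=0, & \text{on }(0,\infty)\times\partial\Omega,\\
u(0)=u_0, & \text{in }\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is bounded and convex, the stochastic term is understood in the It\^o sense, and
\[
W(t,x)=\sum_k e_k(x)\beta_k(t),
\]
with independent real Brownian motions $\beta_k$. We ask whether the \emph{extinction time}
\[
\tau=\inf\{t\ge0;\ u(t)=0\}
\]
is finite almost surely.

Without noise, \eqref{tv} is the gradient flow of the total variation, and it is known to reach zero in finite time (Andreu, Caselles, D\'{\i}az and Maz\'on~\cite{ACDM}, Giga and Kohn~\cite{GK}). Indeed, by Sobolev's inequality the $L^N$-norm decreases at a speed which is bounded from below. That speed does not grow with the solution, whereas the It\^o correction does. For large solutions, the basic energy estimate is therefore dominated by the noise.

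Problem~\eqref{tv} was shown to be well posed by Barbu and R\"ockner~\cite{BR}, for noises expanded along the Dirichlet eigenfunctions. For $N\le3$ they also proved extinction with positive probability. When $N\ge2$ their estimate, which we recall in \eqref{small}, is informative only if $\|u_0\|_{N}$ is small. It leaves open whether extinction is almost sure. Results with positive probability for stochastic fast diffusion and for models of self-organized criticality are due to Barbu, Da Prato and R\"ockner~\cite{BDR} and to R\"ockner and Wang~\cite{RW}. Gess~\cite{G} obtained probability one for the sign fast diffusion equation driven by finitely many Brownian motions. For \eqref{tv} with $N\ge2$, we know of no earlier result giving probability one under a space dependent noise, and of no example of survival.

We show that the answer is positive for every Lipschitz noise if $N\le3$ (Theorem~\ref{thmA}). It is positive in every dimension for the noises of \cite{BR} which have no interior zero (Theorem~\ref{thmB}). It is negative in general when $N$ is large (Theorem~\ref{thmC}): a noise which preserves the mean can keep a solution alive forever.

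Our scheme is the one used by B\'egout and D\'{\i}az~\cite{BD} for the strongly damped Schr\"odinger equation. There, the dissipation is too weak to close the energy inequality. The monotonicity of the equation provides a second estimate, uniform in time, and an interpolation inequality between the two gives a differential inequality which forces extinction. For \eqref{tv} the uniform estimate has to be of another kind, because the noise enters the estimates of Sobolev norms with an exponential factor. We use monotonicity to bound the \emph{measure of the support}, which multiplication by the noise cannot change. This gives a uniform bound on a sum of local $L^N$-norms, taken at a scale at which the noise is almost constant in space. An interpolation inequality (Lemma~\ref{lemU}) then shows that this sum becomes small.

Several auxiliary ideas are borrowed. Sets which minimize the perimeter from outside are classical barriers; see Bellettini, Caselles and Novaga~\cite{BCN} and Huisken and Ilmanen~\cite{HI}. The moving weight in the proof of Theorem~\ref{thmB} is in the spirit of the local energy methods of Antontsev, D\'{\i}az and Shmarev~\cite{ADS}. Moments of order less than one are a standard tool for directed polymers~\cite{C}. The counterexample uses a comparison with percolation, as for particle systems~\cite{Du}.

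Section~\ref{general} contains a conditional extinction result and the a priori estimates. The main theorems are stated in Section~\ref{finite}, and the existence and comparison results in Section~\ref{exi}. The proofs occupy Sections~\ref{proofgen}, \ref{proofexi} and \ref{proofext}. The interpolation inequality and some classical facts are placed in an Appendix.

We close this introduction with the notation. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $N'=\frac N{N-1}$, and $d(x)$ for the distance from $x$ to $\partial\Omega$. Functions on $\Omega$ are extended by zero. We set $J(v)=|Dv|(\R^N)\in[0,\infty]$ and $\Per(F)=J(\one_F)$, so that both quantities include the contribution of $\partial\Omega$. The constant of Sobolev's inequality $\|v\|_{N'}\le C_SJ(v)$ is $C_S$. The filtration $(\F_t)$ is the augmented filtration of the $\beta_k$. For a continuous process $Y$, the notation $\d Y\le b\,\d t+\d M$ means that $M$ is a continuous local martingale and that $\int_0^tb\,\d s+M(t)-Y(t)$ is nondecreasing. Unless otherwise indicated, $C$ and $c$ are positive constants depending only on $\Omega$ and on the noise.

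\section{A semi-abstract result for almost sure extinction}\label{general}

The following hypothesis is in force throughout.

\begin{assum}\label{ass}
The set $\Omega\subset\R^N$ is open, bounded and convex, with a smooth boundary. The map $e=(e_k)_k:\overline\Omega\to\ell^2$ is Lipschitz continuous, with constant $L$. We call $\sigma(x)=|e(x)|_{\ell^2}$ the \emph{intensity} of the noise.
\end{assum}

Let $u\ge0$ be a solution (Definition~\ref{defsol} below) and set
\[
r(t)=|\{u(t)>0\}|^{1/N}.
\]
A \emph{confining sequence} is a nonincreasing sequence $(r_k)_{k\ge0}$ of random variables with values in $[0,|\Omega|^{1/N}]$ such that $r_k$ is $\F_{2^k}$-measurable and, almost surely,
\[
r(t)\le r_k\quad\text{for all }k\ge0\text{ and }t\ge2^k.
\]
The first result derives extinction from information on the support alone. That information will be supplied by Theorem~\ref{thmconf}.

\begin{thm}\label{thmgen}
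Let $N\ge2$, let $0\le u_0\in L^N(\Omega)$, and let $(r_k)$ be a confining sequence for $u$. Then $\tau<\infty$ almost surely in each of the following cases.
\begin{enumerate}[$1)$]
\item $N\le3$ and $\sum_k2^kr_k^2<\infty$ almost surely.
\item $r_k\to0$ almost surely, and there is $\sigma_0>0$ such that, almost surely, $u(t)$ vanishes on $\{\sigma<\sigma_0\}$ for all $t\ge0$.
\end{enumerate}
\end{thm}

We shall use two a priori estimates.

\begin{prop}\label{propest}
Let $0\le u_0\in L^2(\Omega)$.
\begin{enumerate}[$1)$]
\item We have
\begin{equation}\label{per}
\E\int_0^\infty\Per(\{u(t)>0\})\,\d t\le\|u_0\|_1.
\end{equation}
\item Let $N\ge2$, $u_0\in L^N(\Omega)$, and let $\vphi\ge0$ be a Lipschitz function on $[0,T]\times\R^N$. Set $w=u^{N-1}$ and $Y=\int\vphi u^N\d x$. Then $J(w(t))<\infty$ for almost every $t$, and
\begin{equation}\label{energy}
\d Y\le\Big[\int\Big(\vphi_t+\frac{N(N-1)}2\sigma^2\vphi\Big)u^N\d x-N\mathcal E_\vphi(w)\Big]\d t+\d M,
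\end{equation}
where
\[
\mathcal E_\vphi(w)=\int\vphi\,\d|Dw|-\int w|\nabla\vphi|\,\d x,\qquad
\d M=N\sum_k\Big(\int e_k\vphi u^N\d x\Big)\d\beta_k.
\]
\end{enumerate}
\end{prop}

\begin{rmk}
Estimate \eqref{per} will give $\sum_k2^kr_k^{N-1}<\infty$ in every dimension. On a set of diameter $r$, the oscillation of the noise produces an It\^o correction of order $r^2$, and this is the quantity which has to be integrable in time. The condition $N\le3$ comes from the comparison of these two powers.
\end{rmk}

\section{Finite time extinction and survival}\label{finite}

\begin{thm}\label{thmA}
Let Assumption~\ref{ass} hold with $N\le3$. For every $u_0\in L^2(\Omega)\cap L^N(\Omega)$, almost surely $\tau<\infty$ and $u(t)=0$ for all $t\ge\tau$.
\end{thm}

\begin{thm}\label{thmB}
Let Assumption~\ref{ass} hold with $N\ge2$. Suppose that one of the following conditions is satisfied.
\begin{enumerate}[$a)$]
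\item $\sigma>0$ on $\overline\Omega$.
\item $\sigma>0$ in $\Omega$ and $\sigma=0$ on $\partial\Omega$.
\end{enumerate}
Then the conclusion of Theorem~\ref{thmA} holds for every $u_0\in L^N(\Omega)$.
\end{thm}

\begin{rmk}
In \cite{BR}, $e_k=\mu_k\phi_k$, where the $\phi_k$ are the Dirichlet eigenfunctions of $\Omega$, $\sum\mu_k^2\|\phi_k\|_\infty^2<\infty$ and $\sum|\mu_k|\,\|\nabla\phi_k\|_\infty<\infty$. These conditions imply Assumption~\ref{ass}. Thus Theorem~\ref{thmA} applies to all these noises. As soon as $\mu_1\ne0$, condition $b)$ holds, and extinction is almost sure in every dimension.
\end{rmk}

The next result shows that the restriction on $N$ in Theorem~\ref{thmA} cannot be dropped, even for smoother noises.

\begin{thm}\label{thmC}
For every integer $k\ge1$ there is $N_0$ with the following property. Let $N\ge N_0$ and let $\Omega$ be as in Assumption~\ref{ass}, with $\overline B(0,5)\subset\Omega$. There exists $e\in C^k(\R^N;\ell^2)$, compactly supported in $\Omega$, such that
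\[
\Pb(\tau=\infty)>0
\]
for every $0\le u_0\in L^\infty(\Omega)$ satisfying $u_0\ge N$ on $B(0,3)$.
\end{thm}

\begin{rmk}
Any admissible $\Omega$ is brought to this form by a translation and a dilation. The value of $N_0$ given by our proof is very large. We do not decide what happens for $4\le N<N_0$ when the noise satisfies neither $a)$ nor $b)$.
\end{rmk}

\section{Existence, confinement and comparison of solutions}\label{exi}

For $0<\eps<1$ and $p\in\R^N$, let $a_\eps(p)=p/\max\{|p|,\eps\}+\eps p$. Then $a_\eps=\nabla j_\eps$, where $j_\eps$ is convex and radial with $j_\eps(0)=0$, and
\begin{equation}\label{aeps}
\begin{gathered}
|p|-\eps\le j_\eps(p)\le|p|+\eps|p|^2,\qquad |a_\eps(p)|\le1+\eps|p|,\\
a_\eps(p)\cdot p\ge|p|-\eps+\eps|p|^2.
\end{gathered}
\end{equation}
The operator $-\dv a_\eps(\nabla\,\cdot)$ is monotone, coercive and Lipschitz from $H^1_0(\Omega)$ to $H^{-1}(\Omega)$. By \cite[Chapter~4]{LR}, for $u_0\in L^2(\Omega)$ the problem
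\begin{equation}\label{reg}
\d u^\eps=\dv a_\eps(\nabla u^\eps)\,\d t+u^\eps\d W,\qquad u^\eps(0)=u_0,
\end{equation}
has a unique adapted solution which is continuous in $L^2(\Omega)$ and satisfies $\E\int_0^T\|u^\eps\|_{H^1_0}^2\d t<\infty$ for all $T$. This solution is a Markov process.

\begin{defi}\label{defsol}
The \emph{solution} of \eqref{tv} is the continuous adapted $L^2(\Omega)$-valued process $u$ such that $\E\sup_{t\le T}\|u^\eps(t)-u(t)\|_2^2\to0$ as $\eps\to0$, for every $T>0$.
\end{defi}

This is how the variational solution is constructed in \cite{BR}. The next theorem is essentially contained in that paper. We include its proof because our class of noises is larger.

\begin{thm}[\textbf{Existence}]\label{thmex}
The solution exists for every $u_0\in L^2(\Omega)$. It is a Markov process, and almost surely $u(t)=0$ for all $t\ge\tau$. If $u_0,v_0\in L^q(\Omega)$ with $2\le q<\infty$, then the corresponding solutions are continuous in $L^q(\Omega)$ and
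\begin{equation}\label{contr}
\E\sup_{t\le T}\|(u(t)-v(t))_+\|_q^q\le C(T,q)\|(u_0-v_0)_+\|_q^q.
\end{equation}
\end{thm}

In particular, the flow preserves the order. It is odd, so $|u|$ is bounded by the solution with initial value $|u_0|$.

We say that $F\subset\Omega$ is \emph{outward minimizing} if $\Per(F)<\infty$ and $\Per(F)\le\Per(G)$ whenever $F\subset G\subset\Omega$. Convex sets have this property.

\begin{thm}[\textbf{Confinement}]\label{thmconf}
Let $N\ge2$ and $0\le u_0\in L^2(\Omega)$.
\begin{enumerate}[$1)$]
\item If $u_0$ vanishes outside an outward minimizing set $F$, then almost surely so does $u(t)$, for all $t\ge0$.
\item There is a confining sequence such that $\E\sum_k2^kr_k^{N-1}\le2C_S\|u_0\|_1$.
\end{enumerate}
\end{thm}

\begin{thm}[\textbf{Lower barriers}]\label{thmbar}
Let $0\le u_0\in L^2(\Omega)$, let $s\ge0$, and let $\vartheta\ge s$ be a bounded stopping time. Let $g\ge0$ be an adapted process, supported in a fixed compact subset of $\Omega$, such that $\d g=f\,\d t+g\,\d W$ on $[s,\vartheta]$, with $f$ and $g$ bounded. Let $z$ be a compactly supported Lipschitz vector field with $|z|\le1$. Suppose that, on the event $\{\vartheta>s\}$, we have $g(s)\le u(s)$ and, for almost every $t\in(s,\vartheta)$,
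\begin{equation}\label{sub}
J(g(t))=-\int g(t)\dv z\,\d x,\qquad f(t)\le\dv z\ \text{ a.e. on }\{g(t)>u(t)\}.
\end{equation}
Then, almost surely on that event, $g(t)\le u(t)$ for all $t\in[s,\vartheta]$.
\end{thm}

\section{Proof of the semi-abstract result}\label{proofgen}

In this section we use Theorem~\ref{thmex} and the estimates \eqref{bounds} for \eqref{reg}. They are proved independently in Section~\ref{proofexi}.

\begin{proof}[Proof of Proposition~\ref{propest}]
$1)$ Let $b$ be smooth and nondecreasing, with $b=0$ on $(-\infty,0]$ and $b=1$ on $[1,\infty)$. Set $b_\eta=b(\cdot/\eta)$ and $B_\eta(s)=\int_0^sb_\eta$. We have $s^2b_\eta'(s)\le C\eta$ and, by \eqref{aeps},
\[
a_\eps(\nabla u^\eps)\cdot\nabla b_\eta(u^\eps)\ge|\nabla b_\eta(u^\eps)|-C\eps/\eta.
\]
It\^o's formula for $\int B_\eta(u^\eps)\,\d x$ gives
\[
\E\int_0^TJ(b_\eta(u^\eps))\,\d t\le\|u_0\|_1+CT(\eta+\eps/\eta).
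\]
We let $\eps\to0$, then $\eta\to0$, then $T\to\infty$. Fatou's lemma and the lower semicontinuity of $J$ yield \eqref{per}.

$2)$ Suppose first that $u_0$ is bounded, and put $w^\eps=(u^\eps)^{N-1}$. By \eqref{aeps},
\[
a_\eps(\nabla u^\eps)\cdot\nabla(\vphi w^\eps)\ge\vphi|\nabla w^\eps|-w^\eps|\nabla\vphi|-\eps\big((N-1)\vphi(u^\eps)^{N-2}+w^\eps|\nabla\vphi||\nabla u^\eps|\big).
\]
By \eqref{bounds} and the Cauchy--Schwarz inequality, the expectation of the space-time integral of the last term is $O(\eps^{1/2})$. It\^o's formula therefore gives \eqref{energy} for $u^\eps$, between any two times, up to this error.

By \eqref{bounds} and interpolation, $\E\sup_{t\le T}\|u^\eps-u\|_q^q\to0$ for every $q<\infty$. Along a subsequence, all the terms converge almost surely and uniformly in time, except the one containing $\int\vphi\,\d|Dw^\eps|$. That term is lower semicontinuous, and the choice $\vphi=1$ shows that $J(w(t))$ is finite for almost every $t$. This proves \eqref{energy} for bounded data. For general $u_0$, we pass to the limit in the same way from $\min\{u_0,n\}$, using \eqref{contr} with $q=N$.
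\end{proof}

The proof of Theorem~\ref{thmgen} rests on two lemmas. The first is the stochastic form of the differential inequality used in \cite{BD,BR}.

\begin{lem}\label{lemodi}
Let $Y\ge0$ be continuous and adapted, with $\d Y\le(\kappa Y-\alpha Y^\gamma)\d t+\d M$ on $[s,T]$, where $\kappa,\alpha>0$ and $0<\gamma<1$. Then
\[
\Pb(Y(T)>0\,|\,\F_s)\le\frac{\kappa\,Y(s)^{1-\gamma}}{\alpha\,(1-e^{-\kappa(1-\gamma)(T-s)})}.
\]
\end{lem}

\begin{proof}
The process $e^{-\kappa t}Y$ is a nonnegative local supermartingale, so it stays at zero once it has reached it. Before that time, since $y\mapsto y^{1-\gamma}$ is increasing and concave,
\[
\d\big(e^{-\kappa(1-\gamma)(t-s)}Y^{1-\gamma}\big)\le-\alpha(1-\gamma)e^{-\kappa(1-\gamma)(t-s)}\d t+\d\widetilde M.
\]
We localize and take the conditional expectation.
\end{proof}

With $\vphi=1$, Sobolev's inequality gives $\mathcal E_1(w)\ge C_S^{-1}Y^{1/N'}$. Letting $T\to\infty$ in Lemma~\ref{lemodi}, we recover the estimate of \cite{BR}:
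\begin{equation}\label{small}
\Pb(\tau=\infty\,|\,\F_t)\le C\|u(t)\|_N.
\end{equation}

We now localize this estimate. For $\lambda>0$ and $0\le v\in L^N(\Omega)$, let
\[
G_\lambda(x)=(2\lambda)^{-N}\exp\Big(-\frac1\lambda\sum_{i=1}^N|x_i|\Big),\qquad Z_\lambda=(G_\lambda*v^N)^{1/N},
\]
and, with all integrals taken over $\R^N$,
\begin{equation}\label{defU}
\U_\lambda(v)=\int Z_\lambda,\qquad \V_\lambda(v)=\int Z_\lambda^{1/2},\qquad
\D_\lambda(v)=\frac1\lambda\int\Big(\frac{Z_{\lambda/N'}}{Z_\lambda}\Big)^{N-1}.
\end{equation}
If $v\ne0$ then $Z_\lambda>0$ everywhere. We set $\D_\lambda(0)=0$. The properties of these functionals are gathered in Lemma~\ref{lemU}.

\begin{lem}\label{lemloc}
Let $N\ge2$ and $0\le u_0\in L^N(\Omega)$. There are constants $c_0,c_1,C_1>0$ with the following property. Let $s\ge0$, $\lambda>0$ and $A\in\F_s$, and suppose that, almost surely on $A$, $r(t)\le c_0\lambda$ for all $t\ge s$. Then on $A$, for $t\ge s$,
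\begin{multline}\label{loc1}
\E\Big[e^{-C_1\lambda^2(t-s)}\U_\lambda(u(t))+c_1\int_s^te^{-C_1\lambda^2(t'-s)}\D_\lambda(u(t'))\,\d t'\,\Big|\,\F_s\Big]\\
\le\U_\lambda(u(s)).
\end{multline}
If, in addition, $u$ vanishes on $\{\sigma<\sigma_0\}$ and $C_1\lambda^2\le\sigma_0^2/16$, then on $A$,
\begin{equation}\label{loc2}
\E[\V_\lambda(u(t))\,|\,\F_s]\le e^{-\sigma_0^2(t-s)/16}\,\V_\lambda(u(s)).
\end{equation}
\end{lem}

\begin{proof}
Fix $y\in\R^N$. We apply \eqref{energy} with $\vphi=G_\lambda(y-\cdot)$, so that $Y=Z^N$ with $Z=Z_\lambda(y)$.

\textbf{Step 1: the dissipation.} We have $|\nabla\vphi|\le\sqrt N\vphi/\lambda$. H\"older's inequality on the support of $u$ gives
\[
\int w|\nabla\vphi|\le\frac{\sqrt N\,r(t)}\lambda\|\vphi w\|_{N'}.
\]
Moreover,
\[
C_S^{-1}\|\vphi w\|_{N'}\le J(\vphi w)\le\mathcal E_\vphi(w)+2\int w|\nabla\vphi|.
\]
We choose $c_0=(4\sqrt NC_S)^{-1}$. Since $G_\lambda^{N'}=c\lambda^{-N'}G_{\lambda/N'}$, we obtain on $A$
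\[
\mathcal E_\vphi(w)\ge\frac1{2C_S}\|\vphi w\|_{N'}=\frac{c_1}\lambda Z_{\lambda/N'}(y)^{N-1}.
\]

\textbf{Step 2: the noise.} For $t<\tau$, let $\langle\cdot\rangle$ be the mean with respect to the probability measure $\vphi u^N\d x/Y$ on $\Omega$. Let $\mathsf v=\langle\sigma^2\rangle-|\langle e\rangle|^2$ be the variance of $e$. The quadratic variation of $M$ has density $N^2Y^2|\langle e\rangle|^2$. For $a\in\{\frac12,1\}$, It\^o's formula for $Y^{a/N}$ thus gives
\begin{multline}\label{Za}
\d Z^a\le aZ^a\Big[-\frac{c_1}{\lambda Z}\Big(\frac{Z_{\lambda/N'}(y)}Z\Big)^{N-1}+\frac{N-a}2\mathsf v-\frac{1-a}2\langle\sigma^2\rangle\Big]\d t\\
+aZ^a\sum_k\langle e_k\rangle\,\d\beta_k.
\end{multline}
Since $e$ is Lipschitz, $\mathsf v\le L^2\langle|x-y|^2\rangle$. By Jensen's inequality and $|x|^{2N/a}G_\lambda\le C\lambda^{2N/a}G_{2\lambda}$,
\[
Z^a\mathsf v\le L^2\Big(\int|x-y|^{2N/a}\vphi u^N\d x\Big)^{a/N}\le C\lambda^2Z_{2\lambda}(y)^a.
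\]
By $1)$ of Lemma~\ref{lemU}, we can choose $C_1$ such that
\begin{equation}\label{var}
\frac N2\int Z^a\mathsf v\,\d y\le C_1\lambda^2\int Z^a\d y.
\end{equation}

\textbf{Step 3: conclusion.} We multiply \eqref{Za} by $e^{-\kappa(t-s)}$ using the product rule, and stop when $\|u\|_N\le\eta$. The stochastic integral is a martingale, by \eqref{contr}. We take the conditional expectation and let $\eta\to0$, recalling that $u=0$ after $\tau$. Finally we integrate in $y$ and use \eqref{var}. The choice $a=1$, $\kappa=C_1\lambda^2$ gives \eqref{loc1}. Under the additional hypotheses we have $\langle\sigma^2\rangle\ge\sigma_0^2$, and the choice $a=\frac12$, $\kappa=-\sigma_0^2/16$ gives \eqref{loc2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgen}]
We begin with Case $2)$. Fix $\lambda$ with $C_1\lambda^2\le\sigma_0^2/16$, and let $A_k=\{r_k\le c_0\lambda\}\in\F_{2^k}$. By \eqref{loc2} and \eqref{embed}, $\E[\one_{A_k}\|u(t)\|_N^{1/2}]\to0$ as $t\to\infty$. A probability which is bounded by a number is also bounded by its square root. Hence \eqref{small} implies
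\[
\Pb(A_k\cap\{\tau=\infty\})\le C\,\E[\one_{A_k}\|u(t)\|_N^{1/2}]\longrightarrow0.
\]
Since $\Pb(A_k)\to1$, the result follows.

We prove Case $1)$ in three steps. Let $\mu_k$ be the smallest number of the form $2^j$, $j\in\mathbb Z$, such that $\mu_k\ge\max\{r_k/c_0,2^{-k}\}$. This sequence is adapted, nonincreasing and bounded by a constant $\lambda_*\ge1$. Almost surely,
\[
\Gamma:=\sum_k2^k\mu_k^2<\infty.
\]
In what follows $n$ is an even integer, $T=2^n$ and $\lambda=T^{-1/2}$.

\textbf{Step 1: a bound which is uniform in time.} Set $\lambda_k=\max\{\mu_k,\lambda\}$ and
\[
S_k=\exp\Big(-C_1\sum_{j<k}2^j\lambda_j^2\Big)\,\U_{\lambda_k}(u(2^k)).
\]
The variable $\lambda_k$ is $\F_{2^k}$-measurable and takes finitely many values. We can thus apply \eqref{loc1} between the times $2^k$ and $2^{k+1}$ on each of its level sets. Furthermore $\U_{\lambda_{k+1}}\le\U_{\lambda_k}$, by $2)$ of Lemma~\ref{lemU}. It follows that $(S_k)$ is a supermartingale, and
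\[
\E S_n\le C_2:=\E\,\U_{\lambda_*}(u(1))<\infty.
\]
We have $\sum_{j<n}2^j\lambda_j^2\le\Gamma+1$, and $\lambda_n=\lambda$ when $\mu_n\le\lambda$. Consequently, for $R>0$,
\begin{equation}\label{tight}
\Pb\big(\mu_n\le\lambda,\ \U_\lambda(u(T))>R\big)\le\Pb\big(e^{C_1(\Gamma+1)}>\sqrt R\big)+\frac{C_2}{\sqrt R}=:\epsilon(R).
\end{equation}
The quantity $\epsilon(R)$ is independent of $n$ and tends to zero as $R\to\infty$.

\textbf{Step 2: interpolation.} Let $0<\eta<1$ and $\lambda'=\eta\lambda$, and consider the event
\[
A=\{\mu_n\le\lambda',\ \U_\lambda(u(T))\le R\}\in\F_T.
\]
On $A$, Lemma~\ref{lemloc} applies from time $T$ on, at both scales $\lambda$ and $\lambda'$, and $\U_{\lambda'}(u(T))\le R$. Since $\lambda^2T=1$, we get
\[
\sup_{T\le t\le2T}\E[\one_A\U_\lambda(u(t))]\le CR,\qquad \int_T^{2T}\E[\one_A\D_{\lambda'}(u(t))]\,\d t\le CR.
\]
Fix a deterministic time $t\in[T,2T]$ such that $\E[\one_A\D_{\lambda'}(u(t))]\le CR\lambda^2$. Using \eqref{GN} at the scale $\lambda'$ and \eqref{embed} at the scale $\lambda$, we have
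\[
\U_{\lambda'}\le C(\lambda'\D_{\lambda'})^{1/N'}\lambda^{1-N}\U_\lambda.
\]
By the Cauchy--Schwarz and Jensen inequalities,
\begin{equation}\label{gain}
\big(\E[\one_A\U_{\lambda'}(u(t))^{1/2}]\big)^2\le C(\eta\lambda^3R)^{1/N'}\lambda^{1-N}R\le C\eta^{1/N'}R^{1+1/N'}.
\end{equation}
In the last inequality we used $\lambda\le1$ and $\frac3{N'}+1-N=\frac{(N-1)(3-N)}N\ge0$.

\textbf{Step 3: extinction.} On $\{\tau=\infty\}$ we have $\D_{\lambda'}(u)\ge c(\lambda')^{N-1}$ at all times, by $3)$ of Lemma~\ref{lemU}. We apply \eqref{loc1} on $[t,\infty)$ and obtain, on $A$,
\[
\Pb(\tau=\infty\,|\,\F_t)\le C(\lambda')^{3-N}\U_{\lambda'}(u(t))\le C\,\U_{\lambda'}(u(t)).
\]
As before, the right-hand side may be replaced with its square root. With \eqref{tight} and \eqref{gain}, this gives
\[
\Pb(\tau=\infty)\le\Pb(2^n\mu_n^2>\eta^2)+\epsilon(R)+C\big(\eta^{1/N'}R^{1+1/N'}\big)^{1/2}.
\]
The first term tends to zero as $n\to\infty$, because $\Gamma<\infty$. We then let $\eta\to0$, and finally $R\to\infty$.
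\end{proof}

\section{Proofs of the existence, confinement and comparison theorems}\label{proofexi}

\begin{proof}[Proof of Theorem~\ref{thmex}]
Apply It\^o's formula to $\int(u^\eps-v^\eps)_+^q\d x$. The contribution of the operator is nonpositive, by monotonicity. The It\^o correction is at most a constant times the same integral, and the density of the quadratic variation is at most a constant times its square. The Burkholder--Davis--Gundy and Gronwall inequalities give \eqref{contr} for $u^\eps$ and $v^\eps$, uniformly in $\eps$. In particular $u^\eps\ge0$ if $u_0\ge0$. Together with It\^o's formula for $\|u^\eps\|_2^2$ and \eqref{aeps}, this yields
\begin{equation}\label{bounds}
\begin{gathered}
\E\sup_{t\le T}\|u^\eps\|_q^q\le C(T,q)\|u_0\|_q^q,\\
\eps\,\E\int_0^T\|\nabla u^\eps\|_2^2\,\d t\le C(T)(1+\|u_0\|_2^2).
\end{gathered}
\end{equation}

Suppose now that $u_0\in H^1_0(\Omega)$. Let $R_\mu=(I-\mu\Delta)^{-1}$ be the Dirichlet resolvent and $Q_\mu(v)=\mu^{-1}(v-R_\mu v,v)_{L^2}$. Then $Q_\mu(v)$ increases to $\|\nabla v\|_2^2$ as $\mu\searrow0$. By convexity and Lemma~\ref{lemres},
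\[
\int a_\eps(\nabla v)\cdot\nabla(v-R_\mu v)\ge\int j_\eps(\nabla v)-\int j_\eps(\nabla R_\mu v)\ge0.
\]
Also $\sum_kQ_\mu(e_kv)\le\sum_k\|\nabla(e_kv)\|_2^2\le C\|\nabla v\|_2^2$. We apply It\^o's formula to $Q_\mu(u^\eps)$, let $\mu\to0$ and use Gronwall's lemma, to find
\[
\E\|\nabla u^\eps(t)\|_2^2\le e^{Ct}\|\nabla u_0\|_2^2.
\]
By convexity and \eqref{aeps},
\[
(a_\eps(p)-a_{\eps'}(p'))\cdot(p-p')\ge-(\eps+\eps')(1+|p|^2+|p'|^2).
\]
Hence $\E\sup_{t\le T}\|u^\eps-u^{\eps'}\|_2^2\le C(T,u_0)(\eps+\eps')$, and the solution exists. It exists for all $u_0\in L^2(\Omega)$ by density, thanks to the uniform estimate \eqref{contr} for \eqref{reg} with $q=2$.

Estimate \eqref{contr} passes to the limit by Fatou's lemma. So does the Markov property, since the dependence on the initial value is uniformly Lipschitz. Continuity in $L^q(\Omega)$ follows by interpolation for bounded data, and then from \eqref{contr} in general. Finally, $e^{-\|\sigma\|_\infty^2t}\|u^\eps(t)\|_2^2$ is a supermartingale. Its limit is a continuous nonnegative supermartingale, and so it vanishes after $\tau$.
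\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmconf}]
$1)$ Let $0\le g\in C_c^\infty(\Omega)$. By the convexity of $j_\eps$ and \eqref{aeps},
\begin{align*}
\int a_\eps(\nabla u^\eps)\cdot\nabla(u^\eps-g)_+&\ge\int j_\eps(\nabla\max\{u^\eps,g\})-\int j_\eps(\nabla g)\\
&\ge J(\max\{u^\eps,g\})-J(g)-C(g)\eps.
\end{align*}
For $s\ge0$ we have
\[
s^2\one_{s>g}\le2(s-g)_+^2+8\min\{g,(s-g/2)_+\}^2.
\]
We apply It\^o's formula to $\|(u^\eps-g)_+\|_2^2$ and let $\eps\to0$. We then let $g\to K\one_F$ in $L^2(\Omega)$ with $J(g)\to K\Per(F)$, where $K>0$ (see \eqref{strict}). By the lower semicontinuity of $J$, the function $m_K(t)=\E\|(u(t)-K\one_F)_+\|_2^2$ satisfies
\begin{multline*}
m_K(t)+2\,\E\int_0^t\big[J(\max\{u,K\one_F\})-K\Per(F)\big]\d s\\
\le\|(u_0-K)_+\|_2^2+C\int_0^t\big[m_K(s)+\E\|(u(s)-K/2)_+\|_2^2\big]\d s.
\end{multline*}
The bracket on the left is nonnegative. Indeed, by the coarea formula and the property of $F$,
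\[
J(\max\{u,K\one_F\})\ge\int_0^K\Per(\{u>s\}\cup F)\,\d s\ge K\Per(F).
\]
Gronwall's lemma shows that $m_K(t)\to0$ as $K\to\infty$. Since $m_K(t)\ge\E\int_{\Omega\setminus F}u(t)^2$, the claim follows for each $t$, and then for all $t$ by continuity.

$2)$ Suppose that $E=\{u_0>0\}$ has finite perimeter. By compactness in $BV$, the perimeter has a minimizer $F$ among the sets lying between $E$ and $\Omega$. This set is outward minimizing, and $|F|^{1/N'}\le C_S\Per(F)\le C_S\Per(E)$. By $1)$, $r(t)^{N-1}\le C_S\Per(E)$ for all $t\ge0$.

Let $P(s)=\Per(\{u(s)>0\})$. By the Markov property and Fubini's theorem, almost surely,
\[
\sup_{t\ge s}r(t)^{N-1}\le C_SP(s)\quad\text{for almost every }s>0.
\]
Let $\pi_k$ be the mean value of $P$ over $[2^{k-1},2^k]$. Then
\[
r_k=\min\Big\{|\Omega|^{1/N},\ \min_{0\le j\le k}(C_S\pi_j)^{1/(N-1)}\Big\}
\]
is a confining sequence, and $\E\sum_k2^k\pi_k\le2\|u_0\|_1$ by \eqref{per}.
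\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmbar}]
A subscript $\eta$ denotes a spatial mollification at a small scale $\eta$. Let $v=(g_\eta-u^\eps)_+\in H^1_0(\Omega)$. We have $J(g_\eta)\le J(g)$, and $J(h)\ge-\int h\dv z$ for every $h$. By convexity, \eqref{aeps} and \eqref{sub},
\begin{align*}
\int a_\eps(\nabla u^\eps)\cdot\nabla v&\le J(g_\eta)-J(\min\{g_\eta,u^\eps\})+C(g,\eta)\eps\\
&\le-\int(g-\min\{g_\eta,u^\eps\})\dv z+C(g,\eta)\eps.
\end{align*}
The It\^o correction for $\|v\|_2^2$ is at most
\[
\sum_k\int_{\{v>0\}}\big((e_kg)_\eta-e_ku^\eps\big)^2\le2\|\sigma\|_\infty^2\|v\|_2^2+2L^2\eta^2\|g\|_2^2.
\]
We apply It\^o's formula on $[s,t\wedge\vartheta]$ and let first $\eps$, then $\eta$, tend to zero. The function $m(t)=\E[\one_{\{\vartheta>s\}}\|(g-u)_+(t\wedge\vartheta)\|_2^2]$ then satisfies
\[
m(t)\le2\,\E\int_s^{t\wedge\vartheta}\!\!\int(f-\dv z)(g-u)_++C\int_s^tm\le C\int_s^tm.
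\]
Hence $m=0$.
\end{proof}

\section{Proofs of the extinction and survival theorems}\label{proofext}

By Theorem~\ref{thmex}, we may assume $u_0\ge0$ in Theorems~\ref{thmA} and \ref{thmB}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $N=1$, a set of positive measure has perimeter at least $2$, and \eqref{per} gives $\E\tau\le\frac12\|u_0\|_1$. If $N\in\{2,3\}$, the sequence of Theorem~\ref{thmconf} satisfies $r_k^2\le Cr_k^{N-1}$. Case $1)$ of Theorem~\ref{thmgen} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Theorem~\ref{thmconf} and Case $2)$ of Theorem~\ref{thmgen} have the following consequence.
\begin{quote}
$(*)$ If $u_0$ vanishes outside a compact convex set $K\subset\overline\Omega$ on which $\sigma>0$, then $\tau<\infty$ almost surely.
\end{quote}
This settles $a)$. Under $b)$ we have $\sigma\le Ld$, and we shall show that the solution disappears from a thin boundary layer with probability close to one. The constants below do not depend on the small parameter $\delta>0$.

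\textbf{Step 1: the weight.} We may assume that $0\in\Omega$. Let $d_0$ be the diameter of $\Omega$, let $R=d_0^2/\delta\ge2d_0$, and let $H(\xi)=\sup_{x\in\Omega}x\cdot\xi$. By convexity, $-d(x)=\max_{|\xi|=1}(x\cdot\xi-H(\xi))$ in $\Omega$. Define
\[
h(x)=\max_{|\xi|=1}\big(|x+R\xi|-R-H(\xi)\big).
\]
In $\Omega$ we have $0\le|x+R\xi|-R-x\cdot\xi\le|x|^2/(2R)$. Each function under the maximum has a gradient of length one, and a Laplacian at least $1/(2R)$. Therefore, in $\Omega$,
\[
-d\le h\le-d+\delta/2,\qquad|\nabla h|=1\ \text{a.e.},\qquad\Delta h\ge c\delta\ \text{as a measure}.
\]
For $0\le t\le T=\delta^{-2}$, let
\[
\chi(t,x)=\big(3+h(x)/\delta-\delta^2t\big)_+.
\]
In $\Omega$ we have $\chi\le4$ and $\{\chi>0\}\subset\{d<4\delta\}$. Moreover $\chi(T)>0$ on $\{d<2\delta\}$.

\textbf{Step 2: the dissipation.} Let $0\le w\in C_c^\infty(\Omega)$ and $j\in\{1,2\}$. Since $|\nabla\chi^j|=\nabla\chi^j\cdot\nabla h$, an integration by parts gives
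\[
\mathcal E_{\chi^j}(w)=\int\chi^j\big(|\nabla w|+\nabla w\cdot\nabla h\big)\d x+\int\chi^jw\,\d(\Delta h).
\]
Both integrands are nonnegative. Hence $\mathcal E_{\chi^2}(w)\le4\mathcal E_\chi(w)$ and $\mathcal E_\chi(w)\ge c\delta\int\chi w$. It follows that
\[
C_S^{-1}\|\chi^2w\|_{N'}\le\mathcal E_{\chi^2}(w)+2\int w|\nabla\chi^2|\le4\mathcal E_\chi(w)+\frac4\delta\int\chi w\le\frac C{\delta^2}\mathcal E_\chi(w).
\]
By \eqref{strict}, this remains true for every $w\ge0$ with $J(w)<\infty$.

\textbf{Step 3: conclusion.} Put
\[
Y=\int\chi u^N,\qquad I_0=\int_{\{\chi>0\}}u^N,\qquad I_1=\|\chi^2u^{N-1}\|_{N'}.
\]
We have $\sigma\le4L\delta$ where $\chi>0$. By \eqref{energy} and Step~2,
\[
\d Y\le\delta^2(CY-I_0-cI_1)\,\d t+\d M.
\]
H\"older's inequality gives
\[
Y\le I_0^{1-\frac1{2N'}}I_1^{\frac12}\le(I_0+I_1)^{1/\gamma},\qquad\frac1\gamma=\frac32-\frac1{2N'}>1.
\]
Thus $\d Y\le\delta^2(CY-cY^\gamma)\d t+\d M$. By Lemma~\ref{lemodi},
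\begin{equation}\label{layer}
\Pb(Y(T)>0)\le C\Big(\int_{\{d<4\delta\}}u_0^N\Big)^{1-\gamma}.
\end{equation}
If $Y(T)=0$, then $u(T)$ vanishes outside the compact convex set $\{d\ge2\delta\}\subset\Omega$. By $(*)$ and the Markov property, $\tau<\infty$ almost surely on this event. So $\Pb(\tau=\infty)$ is bounded by the right-hand side of \eqref{layer}, which tends to zero with $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The noise is carried by nested spherical shells. If the Brownian motion of a shell follows a suitable path, the solution becomes large on this shell and fills the ball inside it, where it reaches the next shells. The probability of such a path will not depend on $N$, while a ball contains $2^N$ shells of the next generation. Let $N\ge160$ and set
\[
\rho=\frac1{40},\qquad\theta=4\rho^{-2k},\qquad m=\frac\rho{40\,\theta},\qquad m_0=\frac m{e^3\theta},\qquad\Lambda=\frac12+\frac2{m_0}.
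\]
These numbers are independent of $N$.

\textbf{Step 1: the noise.} Comparing volumes, we see that a maximal $\frac14$-separated subset of $B(0,\frac12)$ has at least $2^N$ points. Choose $y_1,\dots,y_{2^N}$ among them. The balls $B(y_i,5\rho)$ are disjoint and contained in $B(0,1)$. Let
\[
\Sigma=B(0,1)\setminus\bigcup_i\overline B(y_i,4\rho).
\]
Let $\omega$ be a smooth function which vanishes outside $(1,4)$, is nondecreasing on $[1,2]$, equals $1$ on $[2,3]$ and is nonincreasing on $[3,4]$. For a word $\alpha=(i_1,\dots,i_n)$ of length $n\ge0$ in the letters $1,\dots,2^N$, set
\[
x_\alpha=\sum_{j=1}^n\rho^{j-1}y_{i_j},\qquad e_\alpha(x)=\theta^{-n/2}\,\omega\big(\rho^{-n}|x-x_\alpha|\big).
\]
The words form a tree, and we use them to index the Brownian motions. The functions $e_\alpha$ have disjoint supports. The words of length $n$ therefore contribute at most $C\theta^{-n/2}\rho^{-kn}=C2^{-n}$ to the norm of $e$ in $C^k(\R^N;\ell^2)$. So $e$ has the required regularity.

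\textbf{Step 2: rescaling.} Let $T_0=0$ and $T_{n+1}=T_n+2\theta^n$. For a word $\alpha$ of length $n$, define
\[
u_\alpha(t,x)=\frac{\rho^n}{N\theta^n}\,u(T_n+\theta^nt,\ x_\alpha+\rho^nx),\qquad B(t)=\theta^{-n/2}\beta_\alpha(T_n+\theta^nt).
\]
In these variables the noise is exactly $\omega(|x|)\,\d B$ on $\Sigma\cup\{1\le|x|<5\}$. The inequality in \eqref{sub} becomes $f\le N^{-1}\dv z$. Set
\[
b_1(t)=B(t)-B(-1/\theta)-1,\qquad b_2(t)=B(t)-B(0)-\Lambda t+1.
\]
We call $\alpha$ \emph{open} if
\begin{equation}\label{open}
-2<b_1<0\ \text{ on }[-1/\theta,0],\qquad 0<b_2<2\ \text{ on }[0,2].
\end{equation}
For the empty word, only the second condition is imposed. These events are independent. By the support theorem for Brownian motion, their probabilities are at least some $p>0$ which depends only on $k$.

Let $\vartheta_\alpha$ be the first time, in the original variable, at which \eqref{open} fails for $\alpha$ or for one of its ancestors, with $\vartheta_\alpha=\infty$ if this never happens. We claim that, almost surely,
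\begin{equation}\label{claim}
u_\alpha(t)\ge\frac1{40}\ \text{ on }\Sigma,\quad\text{for all }t\in[1,2]\text{ such that }T_n+\theta^nt<\vartheta_\alpha.
\end{equation}
We argue by induction on $n$. In the next two steps, all assertions concern times before $\vartheta_\alpha$.

\textbf{Step 3: reaching the shell.} Let $n\ge1$. The time interval $[1,2]$ of the parent of $\alpha$ is the time interval $[-1/\theta,0]$ of $\alpha$. The annulus $\{4<|x|<5\}$ of $\alpha$ lies in the set $\Sigma$ of its parent. So \eqref{claim} for the parent gives $u_\alpha\ge m$ on this annulus, for $t\in[-1/\theta,0]$. On this time interval consider
\[
g=m(t+1/\theta)\,e^{\omega(|x|)b_1(t)}\one_{\{2<|x|<5\}},\qquad z=\zeta(|x|)\frac x{|x|}.
\]
Here $\zeta$ is Lipschitz and supported in $[1,6]$, with $|\zeta|\le1$, $\zeta=1$ on $[2,4]$ and $\zeta(5)=-1$.

Since $b_1<0$, the function $g$ is radially nondecreasing in $\{|x|<5\}$, constant in $\{4<|x|<5\}$, and jumps down at $|x|=5$. Thus $\int z\cdot Dg=J(g)$, which is the first condition in \eqref{sub}. On $\{4<|x|<5\}$ we have $g\le m\le u_\alpha$. On $\{2<|x|<4\}$, It\^o's formula gives
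\[
f=\frac{\omega^2}2g+me^{\omega b_1}\le\frac{3m}2\le\frac18\le\frac{N-1}{N|x|}=\frac{\dv z}N.
\]
Since $g(-1/\theta)=0$, Theorem~\ref{thmbar} yields $g\le u_\alpha$. In particular,
\begin{equation}\label{shell}
u_\alpha(0)\ge\frac m{e^2\theta}=e\,m_0\quad\text{on }\{2<|x|<3\}.
\end{equation}
For $n=0$, \eqref{shell} follows from the hypothesis on $u_0$.

\textbf{Step 4: filling the ball.} For $0\le t\le2$, let
\[
g=\begin{cases}
\frac t{40}\,e^{\omega(|x|)b_2(t)},&\text{on }\Sigma\cup\{1\le|x|<2\},\\
(m_0+t)\,e^{b_2(t)},&\text{on }\{2<|x|<3\},\\
0,&\text{elsewhere.}
\end{cases}
\]
By \eqref{shell}, $g(0)\le u_\alpha(0)$. Write $n_i=(x-y_i)/|x-y_i|$ and $\psi_i=5-|x-y_i|/\rho$, and define
\[
z=\begin{cases}
(x-y_i)/(4\rho),&\text{if }|x-y_i|\le4\rho,\\
(1-\psi_i)x+\psi_in_i,&\text{if }4\rho\le|x-y_i|\le5\rho,\\
x,&\text{in the rest of }B(0,1),\\
\zeta(|x|)\,x/|x|,&\text{if }|x|\ge1.
\end{cases}
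\]
Now $\zeta(s)=1$ on $[1,2]$, $\zeta(s)=5-2s$ on $[2,3]$, and $\zeta(s)=-(4-s)_+$ for $s\ge3$. The field $z$ is Lipschitz and $|z|\le1$.

The function $g$ jumps up in the direction $n_i$ across $\partial B(y_i,4\rho)$. Since $b_2>0$, it is radially nondecreasing in $\{1<|x|<2\}$. It jumps up at $|x|=2$ and down at $|x|=3$, and is locally constant elsewhere. Hence $\int z\cdot Dg=J(g)$.

We check the second condition in \eqref{sub} on $\{g>0\}$. On $\{4\rho<|x-y_i|<5\rho\}$,
\[
\dv z\ge(1-\psi_i)N+\psi_i\frac{N-1}{5\rho}-\frac2\rho\ge N-80\ge\frac N2.
\]
In the rest of $\Sigma$ we have $\dv z=N$, and on $\{1<|x|<2\}$ we have $\dv z\ge\frac{N-1}2$. Therefore, on $\Sigma\cup\{1<|x|<2\}$,
\[
f=\Big(\frac{\omega^2}2-\Lambda\omega\Big)g+\frac{e^{\omega b_2}}{40}\le\frac{e^2}{40}<\frac14\le\frac{\dv z}N.
\]
On $\{2<|x|<3\}$ we have $\dv z\ge-2-\frac{N-1}2\ge-N$, and
\[
f=e^{b_2}\Big(1-\Big(\Lambda-\frac12\Big)(m_0+t)\Big)\le-1\le\frac{\dv z}N.
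\]
Theorem~\ref{thmbar} gives $g\le u_\alpha$, which proves \eqref{claim}.

\textbf{Step 5: conclusion.} Choose $N_0\ge160$ such that $2^{N_0}p>1$. For $N\ge N_0$, the open words form a supercritical percolation on the tree. With positive probability, there is an infinite line of open words starting from the empty one. Along this line $\vartheta_\alpha=\infty$, and \eqref{claim} shows that $u(T_{n+1})\ne0$ for every $n$. Since $T_n\to\infty$ and $u$ vanishes after $\tau$, we have $\tau=\infty$ on this event.
\end{proof}

\appendix
\section{Appendix}

We first prove the properties of the functionals \eqref{defU}. The constants in this lemma depend only on $N$.

\begin{lem}\label{lemU}
Let $N\ge2$, $\lambda>0$, $a\in\{\frac12,1\}$ and $0\le v\in L^N(\Omega)$.
\begin{enumerate}[$1)$]
\item If $\frac12\le\lambda'/\lambda\le2$, then $\int Z_{\lambda'}^a\le C\int Z_\lambda^a<\infty$. Moreover,
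\begin{equation}\label{embed}
\|v\|_N^a\le C\lambda^{a-N}\int Z_\lambda^a.
\end{equation}
\item If $\lambda'\le\lambda$, then $\U_{\lambda'}(v)\le\U_\lambda(v)$.
\item If $N\in\{2,3\}$, then
\begin{equation}\label{GN}
\U_\lambda(v)\le C\big(\lambda\D_\lambda(v)\big)^{1/N'}\|v\|_N.
\end{equation}
In particular, $\D_\lambda(v)\ge c\lambda^{N-1}$ if $v\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
$1)$ Divide $\R^N$ into cubes $Q$ of side $\lambda$. For $y\in Q$,
\[
c\lambda^{-N}\int_Qv^N\le Z_\lambda(y)^N\le C\lambda^{-N}\sum_{Q'}e^{-\mathrm{dist}(Q,Q')/\lambda}\int_{Q'}v^N.
\]
The function $s\mapsto s^{a/N}$ is subadditive, so $\int Z_\lambda^a$ is comparable to $\lambda^{N-a}\sum_Q\|v\|_{L^N(Q)}^a$. This gives \eqref{embed}. It also gives the first assertion, because a cube of either of the two grids meets a bounded number of cubes of the other.

$2)$ The Fourier transform of $G_\lambda$ is $\prod_i(1+\lambda^2\xi_i^2)^{-1}$. With $\kappa=(\lambda'/\lambda)^2$,
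\[
\frac{1+(\lambda'\xi_i)^2}{1+(\lambda\xi_i)^2}=\kappa+\frac{1-\kappa}{1+(\lambda\xi_i)^2}.
\]
Hence $G_\lambda=\nu*G_{\lambda'}$ for some probability measure $\nu$. By Jensen's inequality $Z_\lambda\ge\nu*Z_{\lambda'}$, and we integrate.

$3)$ Let $v\ne0$, $Z=Z_\lambda$ and $\widetilde Z=Z_{\lambda/N'}$. We have $\widetilde Z\le CZ$ pointwise and $N-1\le2$. By $1)$ and the Cauchy--Schwarz inequality,
\[
\U_\lambda\le C\int\widetilde Z\le C\Big(\int(\widetilde Z/Z)^2\Big)^{1/2}\Big(\int Z^2\Big)^{1/2}\le C(\lambda\D_\lambda)^{1/2}\Big(\int Z^2\Big)^{1/2}.
\]
Note that $\int Z^N=\|v\|_N^N$. If $N=2$, this is \eqref{GN}. If $N=3$, we use $\int Z^2\le\U_\lambda^{1/2}\|v\|_3^{3/2}$ and divide by $\U_\lambda^{1/4}$. The last assertion follows from \eqref{GN} and \eqref{embed}.
\end{proof}

The next lemma, due to Brezis and extended in the appendix of \cite{BR}, is used only to construct the solution.

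\begin{lem}[\cite{BR}]\label{lemres}
Let $\Omega$ be bounded and convex with a smooth boundary. Let $j:[0,\infty)\to[0,\infty)$ be continuous and convex, with $j(0)=0$ and at most quadratic growth. For $\mu>0$ and $v\in H^1_0(\Omega)$, the Dirichlet resolvent satisfies
\[
\int_\Omega j\big(|\nabla(I-\mu\Delta)^{-1}v|\big)\,\d x\le\int_\Omega j(|\nabla v|)\,\d x.
\]
\end{lem}

For the facts on $BV$ functions used above (lower semicontinuity, compactness, the coarea formula, Sobolev's inequality and the minimality of convex sets), see \cite{AFP,M}. If $0\le v\in L^q(\Omega)$ with $1\le q<\infty$ and $J(v)<\infty$, a contraction towards an interior point followed by a mollification gives functions $0\le v_n\in C_c^\infty(\Omega)$ such that
\begin{equation}\label{strict}
v_n\to v\ \text{ in }L^q(\Omega),\qquad\int\vphi|\nabla v_n|\,\d x\to\int\vphi\,\d|Dv|\quad\text{for all }\vphi\in C(\overline\Omega).
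\end{equation}

Finally, we have used It\^o's formula for variational solutions (Krylov~\cite{K}) in the following form. Let $v$ have paths in $C([0,T];L^2)\cap L^2((0,T);H^1_0)$ and satisfy $\d v=(\dv F+f)\d t+\sum_kg_k\d\beta_k$, with $F$, $f$ and $|(g_k)|_{\ell^2}$ square integrable. Let $\vphi$ be Lipschitz, and let $\Phi\in C^2(\R)$ satisfy $\Phi(0)=\Phi'(0)=0$, with $\Phi''$ bounded. Then
\begin{multline*}
\d\int\vphi\Phi(v)=\int\Big[\vphi_t\Phi(v)-F\cdot\nabla(\vphi\Phi'(v))+\vphi\Phi'(v)f+\frac\vphi2\Phi''(v)\sum_kg_k^2\Big]\d x\,\d t\\
+\sum_k\Big(\int\vphi\Phi'(v)g_k\,\d x\Big)\d\beta_k.
\end{multline*}
The inequalities for $\Phi(s)=s_+^q$, $q\ge2$, follow by smoothing $\Phi$ at the origin, truncating $\Phi''$ and applying Fatou's lemma.

\end{document}
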